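\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Involutions and towers of projective lines]
{Involutions with isolated fixed points and towers of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

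\begin{abstract}
A \emph{$\PP^1$-tower} is an iterated projectivisation of algebraic
vector bundles of rank two; it is a \emph{Bott tower} when the bundles
split. Masuda and Panov proved that a quasitoric manifold over a cube
is a Bott tower if its torus contains a semifree circle with isolated
fixed points. We show that the circle can be replaced by one continuous
involution, unrelated to the torus, which has isolated fixed points and
acts trivially on cohomology. In the algebraic setting no torus is
needed: a projective manifold is a $\PP^1$-tower as soon as its
connected automorphism group contains an involution with a finite
non-empty fixed point set. So is every rationally connected manifold
with the mod~2 cohomology ring of $(\PP^1)^n$. We then show that a
compact K\"ahler manifold with the integral cohomology ring of
$(\PP^1)^n$ is diffeomorphic to $(\PP^1)^n$ if a torus of dimension
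$n-1$ acts on it effectively and holomorphically. For every $n\ge4$ the
bound $n-1$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
A circle action is \emph{semifree} if every point is either fixed or has
trivial stabiliser. By the work of Hattori~\cite{Hat} and of Tolman and
Weitsman~\cite{TW}, a closed symplectic manifold with a semifree
symplectic circle action and a finite non-empty fixed point set has the
cohomology ring of a product of 2-spheres. Ilinskii~\cite{Il} proved
that a toric manifold whose torus contains such a circle is homeomorphic
to this product. More recently \'Alvarez, Clarke and
Gonz\'alez~\cite{ACG} showed that a projective manifold with such a
$\C^*$-action is isomorphic to $(\PP^1)^n$, provided that Hattori's
cohomology generators are nef.

Masuda and Panov~\cite{MP} extended Ilinskii's theorem to quasitoric
manifolds over cubes, in two steps. A semifree subcircle with isolated
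fixed points forces the manifold to be a Bott tower
\cite[Th.~4.3]{MP}, and it then forces the tower to be topologically
trivial. They also proved that the cohomology ring recognises
$(\PP^1)^n$ among Bott towers and among quasitoric manifolds
\cite[Th.~5.1, 5.7]{MP}. The cohomology ring is now known to classify
all Bott towers up to diffeomorphism (Choi, Hwang and Jang~\cite{CHJ}),
but not all toric manifolds (Fu, Gong, Ivanov and Li~\cite{FGIL}). The
results of~\cite{MP} rely on a torus of dimension $n$ acting on a
manifold of real dimension~$2n$. Our aim is to find out how much of this
symmetry is needed.

For the first step very little is needed. Call a continuous involution
\emph{admissible} if it acts trivially on rational cohomology and its
fixed point set is finite and non-empty. The element $-1$ of a semifree
circle with finite non-empty fixed point set is an example. In
Theorem~\ref{qt} we determine all quasitoric manifolds with an
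admissible involution. Among toric manifolds, and among quasitoric
manifolds over cubes, they are exactly the Bott towers with even
twisting numbers (Corollary~\ref{bott}). In particular, the circle in
\cite[Th.~4.3]{MP} need not lie in the torus, commute with it, or be
smooth.

We can also leave the toric world and work in the largest of the classes
\[
 \text{Bott towers}\ \subset\ \PP^1\text{-towers}\ \subset\
 \text{projective manifolds}.
\]
Suppose that the mod~2 cohomology ring of a projective manifold is
generated by classes of degree two with zero squares.
Theorem~\ref{tower} says that the manifold is then a $\PP^1$-tower over
a base with nef canonical bundle. We deduce in Corollary~\ref{aut} that
a projective manifold $X$ is a $\PP^1$-tower whenever $\Aut^0(X)$
contains an involution with finite non-empty fixed point set, and that
$(\PP^1)^n$ is the only Fano manifold with this property. For
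$\C^*$-actions with isolated fixed points, this replaces the condition
that all weights are $\pm1$ by the condition that all weights are odd.

An involution cannot make a tower trivial, so for the second step we
turn to the cohomological theorem of~\cite{MP}. In the spirit of
Hirzebruch and Kodaira~\cite{HK}, one would like every compact K\"ahler
manifold with the cohomology ring of $(\PP^1)^n$ to be diffeomorphic to
$(\PP^1)^n$. Theorem~\ref{rigid} proves this in the presence of an
effective holomorphic action of a torus of dimension $n-1$, with no
assumption on the fixed points or the isotropy groups.
Theorem~\ref{exotic} shows that it fails for tori of dimension $n-2$ and
every $n\ge4$, even for rational varieties with isolated fixed points
and the correct Chern classes. For $n=4$ we find exactly two
diffeomorphism types of rationally connected manifolds with this ring
(Corollary~\ref{low}).

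The examples are detected by the mod~2 invariant of Atiyah and
Rees~\cite{AR}, which Kuroki and Suh~\cite{KS} used earlier to
distinguish projective bundles over~$\PP^3$. If no symmetry is required,
an example can also be obtained from the existence theorem for algebraic
bundles of B\u anic\u a and Putinar~\cite{BP}. The point of our
construction is the size of the torus. Two questions which our methods
leave open are stated at the end.

Manifolds are connected, varieties are complex, and cohomology has
integer coefficients unless others are shown. A \emph{toric manifold} is
a non-singular complete toric variety. For quasitoric manifolds we refer
to~\cite{DJ} and~\cite[\S3]{MP}. Results of~\cite{MP} are numbered as in
the arXiv version.

\section{Towers of projective lines}
We write $\PP(E)$ for the bundle of lines in a vector bundle~$E$.

\begin{defi}
A \emph{$\PP^1$-tower over} a projective manifold $X_0$ is the last term
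of a sequence $X_k\to\dots\to X_1\to X_0$ in which $X_j=\PP(E_j)$ for an
algebraic vector bundle $E_j$ of rank two on~$X_{j-1}$. When no base is
mentioned, $X_0$ is a point. If moreover every $E_j$ is a sum of line
bundles, then $X_k$ is a \emph{Bott tower}.
\end{defi}

A Bott tower is described by integers $a_{ij}$, $i<j$, and its
cohomology ring is defined by the relations
$u_j^2=\sum_{i<j}a_{ij}u_iu_j$, see~\cite[\S2]{MP}. We call the tower
\emph{even} if all the $a_{ij}$ are even.

\begin{defi}
A closed manifold $X$ is \emph{of exterior type} if the ring
$H^*(X;\Z/2)$ is generated by $H^2(X;\Z/2)$, and $x^2=0$ for all
$x\in H^2(X;\Z/2)$.
\end{defi}

Even Bott towers, and in particular $(\PP^1)^n$, are of exterior type.
Note that the definition puts no restriction on the second Betti number.

\begin{lemm}\label{ext}
Let $X$ be a smooth closed manifold of exterior type.
\begin{itemize}
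\item[a)] $H^*(X)$ has no $2$-torsion, $H^*(X;\Z/2)=H^*(X)\otimes\Z/2$,
and the ring $H^*(X;\Z_{(2)})$ is generated in degree two.
\item[b)] $w_2(X)=0$.
\item[c)] If $X=\PP(E)$ for a complex bundle $E$ of rank two on $Y$,
then $Y$ is of exterior type.
\end{itemize}
\end{lemm}
\begin{proof}
The mod~2 cohomology vanishes in odd degrees, so a) follows from the
universal coefficient theorem and Nakayama's lemma. The total Steenrod
square fixes the generators and is therefore the identity, so Wu's
formula gives~b). For c), put $h=c_1(\OO(1))$. The classes $1,h$ form a
basis of $H^*(X;\Z/2)$ over $H^*(Y;\Z/2)$, and $h^2=0$. Hence
$H^*(Y;\Z/2)$ is isomorphic to the quotient ring $H^*(X;\Z/2)/(h)$.
\end{proof}

We denote the cohomology ring of $(\PP^1)^n$ by
\[
 R_n=\Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad \deg x_i=2.
\]
A class of degree two in $R_n\otimes\R$ has zero square only if it is a
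multiple of one of the~$x_i$.

\begin{lemm}\label{ring}
Let $X$ be a compact K\"ahler manifold with $H^*(X)\cong R_n$.
\begin{itemize}
\item[a)] $X$ is projective and $\Pic X=H^2(X)$.
\item[b)] Suppose that $X=\PP(E)$ for an algebraic bundle $E$ of rank
two on~$Y$. After renumbering the generators, changing their signs and
twisting $E$ by a line bundle, we have $H^*(Y)=R_{n-1}$,
$x_n=c_1(\OO(1))$ and $c_1(E)=c_2(E)=0$.
\end{itemize}
\end{lemm}
\begin{proof}
Letting $z\in S^1$ act on $H^{p,q}$ by $z^{p-q}$, we get an action by
automorphisms of the ring $H^*(X;\R)$. It permutes the lines $\R x_i$.
Since $S^1$ is compact and connected, it fixes each~$x_i$. Thus
$H^2(X;\C)=H^{1,1}$. As $b_1(X)=0$, part a) follows from Kodaira's
embedding theorem and the exponential sequence.

In b), the group $H^2(Y)$ is the kernel of the degree on a fibre, and
all its elements have zero $n$th power. Since
$(\sum c_ix_i)^n=n!\,c_1\cdots c_n\,x_1\cdots x_n$, this kernel is a
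coordinate hyperplane, say the span of $x_1,\dots,x_{n-1}$. Then $x_n$
has degree $\pm1$ on a fibre, so we can arrange that $x_n=c_1(\OO(1))$.
The decomposition $H^*(X)=H^*(Y)\oplus x_nH^*(Y)$ gives
$H^*(Y)=R_{n-1}$, and the relation $x_n^2+c_1(E)x_n+c_2(E)=0$ gives the
rest.
\end{proof}

\begin{lemm}\label{triv}
Let $E$ be a smooth complex bundle of rank two on a closed manifold $Y$,
with $c_1(E)=c_2(E)=0$. Then $E$ is trivial in each of the following
cases:
\begin{itemize}
\item[a)] $\dim_\R Y\le4$;
\item[b)] $Y$ is diffeomorphic to $(S^2)^m$ and $E$ has a line
subbundle.
\end{itemize}
On $(S^2)^3$ there are at most two isomorphism classes of such bundles.
\end{lemm}
\begin{proof}
The space $BSU(2)$ is 3-connected and its group $\pi_4=\Z$ is detected
by~$c_2$. So $E$ is trivial on the 4-skeleton, which proves~a). On
$(S^2)^3$ it follows that $E$ is pulled back from the top cell $S^6$,
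and $\pi_6(BSU(2))=\Z/2$. In case b) we have $E\cong N\oplus N^{-1}$
with $c_1(N)^2=0$. Hence $N$ is pulled back from one factor $S^2$, on
which $N\oplus N^{-1}$ is trivial.
\end{proof}

\section{Extremal rays}
We recall two facts about a projective manifold~$X$. First, if $K_X$ is
not nef, then the cone of curves has a $K_X$-negative extremal ray. Each
such ray has a contraction $f\colon X\to Y$. This is a morphism with
connected fibres onto a normal projective variety, it contracts exactly
the curves in the ray, and $R^if_*\OO_X=0$ for $i>0$~\cite[Ch.~3]{KM}.
Second, if all fibres of $f$ have dimension at most one, then $Y$ is
non-singular and $f$ is either a conic bundle or the blow-up of a
non-singular subvariety of codimension two
(Ando~\cite{An}, Wi\'sniewski~\cite[Th.~1.2]{Wi}).

\begin{prop}\label{ray}
Let $X$ be a projective manifold of exterior type. Then the contraction
of every $K_X$-negative extremal ray has the form $\PP(E)\to Y$, where
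$Y$ is non-singular and $E$ is an algebraic bundle of rank two.
\end{prop}
\begin{proof}
Let $f$ be the contraction and $C$ a contracted curve. Dividing the
degree on $C$ by a suitable integer, we obtain a surjection
$\delta\colon H^2(X)\to\Z$. Choose $h$ with $\delta(h)=1$.

Suppose that a fibre of $f$ contains an irreducible surface~$F$. Let $U$
be a Stein neighbourhood of the point $f(F)$. Then
$H^2(f^{-1}(U),\OO)=0$, so every class in $H^2(X)$ restricts on $F$ to
the Chern class of a line bundle. Numerical and homological equivalence
agree for rational 1-cycles on~$X$. Hence every curve in $F$ is
rationally homologous to a multiple of $C$, and the classes in
$\ker\delta$ are numerically trivial on~$F$. It follows that
\[
 \langle xy,[F]\rangle=\delta(x)\delta(y)\langle h^2,[F]\rangle
 \qquad\text{for }x,y\in H^2(X).
\]
Taking $x=y$ ample, we see that $\langle h^2,[F]\rangle\ne0$. On the
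other hand, $h^2$ vanishes mod~2. By Lemma~\ref{ext}\,a) we can write
$h^2=2\sum y_kz_k$ with $y_k,z_k\in H^2(X;\Z_{(2)})$. Evaluation on $F$
gives $1=2\sum\delta(y_k)\delta(z_k)$ in $\Z_{(2)}$, which is
impossible. So all fibres have dimension at most one.

By Lemma~\ref{ext}\,b) we have $c_1(X)=2e$ with $e\in H^2(X)$. The
exceptional fibres of a blow-up in codimension two, and the components
of singular fibres of a conic bundle, have anticanonical degree one.
Neither can occur, so $f$ is a smooth $\PP^1$-fibration. The class $e$
has type $(1,1)$, so it comes from a line bundle $L$, and $L$ has degree
one on the fibres. Thus $X=\PP((f_*L)^*)$.
\end{proof}

\begin{theo}\label{tower}
A projective manifold $X$ of exterior type and of dimension $n$ is a
$\PP^1$-tower over a projective manifold $X_0$ of exterior type with nef
canonical bundle. If $X$ is rationally connected, then $X_0$ is a point.
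If $X$ is Fano, then $X$ is isomorphic to $(\PP^1)^n$.
\end{theo}
\begin{proof}
The first statement follows by induction from Proposition~\ref{ray} and
Lemma~\ref{ext}\,c). If $X$ is rationally connected then so is $X_0$,
and a rationally connected manifold with nef canonical bundle is a
point.

A Fano manifold is rationally connected, so in this case $X$ is a tower
of height $n$ and has Picard number~$n$. Its cone of curves therefore
has $n$ linearly independent extremal rays, all $K_X$-negative. By
Proposition~\ref{ray} they give $n$ numerically independent unsplit
covering families of rational curves of anticanonical degree two. An
$n$-dimensional projective manifold with such families is $(\PP^1)^n$ by
Occhetta's theorem~\cite[Th.~1.1]{Oc}.
\end{proof}

\begin{exam}
The base $X_0$ cannot be omitted. The Beauville surface has ample
canonical bundle, $b_2=2$ and $H_1=(\Z/5)^3$, see~\cite{GS}. The reduced
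multiple fibres $f_1,f_2$ of its two fibrations satisfy $f_1^2=f_2^2=0$
and $f_1f_2=1$. So the surface is of exterior type.
\end{exam}

\section{Involutions and circle actions}
In this section $G=\Z/2$ acts through an admissible involution $\tau$
with fixed point set $V$, and $H^*(BG;\Z/2)=\Z/2[t]$ with $\deg t=1$. If
a circle acts continuously with a finite non-empty fixed point set, and
all other points have stabilisers of odd order, then its element $-1$ is
admissible. Our results therefore apply to all such circle actions,
including the semifree ones.

\begin{lemm}\label{square}
Let $\tau$ be an admissible involution of a closed manifold $X$ with
$H^{\mathrm{odd}}(X;\Z/2)=0$. Then the restriction
$H_G^*(X;\Z/2)\to H_G^*(V;\Z/2)$ is injective,
$|V|=\dim H^*(X;\Z/2)$, and $x^2=0$ for all $x\in H^2(X;\Z/2)$.
\end{lemm}
\begin{proof}
The module $H^*(X;\Z_{(2)})$ is free and concentrated in even degrees,
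so $\tau$ acts trivially on it. The spectral sequence of the Borel
construction with $\Z_{(2)}$ coefficients then lives in even total
degrees and collapses. Hence $H_G^*(X;\Z/2)$ maps onto $H^*(X;\Z/2)$ and
is free over $\Z/2[t]$. The first two claims now follow from the
localisation theorem~\cite[Ch.~3]{AP}. A lift $\tilde x$ of $x$
restricts to $0$ or $t^2$ at each fixed point. So
$\tilde x^2=t^2\tilde x$, and $x^2=0$.
\end{proof}

We start with quasitoric manifolds over an arbitrary polytope.

\begin{theo}\label{qt}
Let $M$ be a quasitoric manifold of dimension $2n$ with characteristic
vectors $\lambda_1,\dots,\lambda_m$. The following conditions are
equivalent:
\begin{itemize}
\item[a)] $M$ has an admissible involution;
\item[b)] $M$ is of exterior type;
\item[c)] the vectors $\lambda_j$ take exactly $n$ values modulo~$2$;
\item[d)] the torus acting on $M$ contains an admissible involution.
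\end{itemize}
\end{theo}
\begin{proof}
The ring $H^*(M)$ is generated by the classes $v_j\in H^2(M)$ of the
characteristic submanifolds~\cite[Th.~4.14]{DJ}. So
a)$\,\Rightarrow\,$b) by Lemma~\ref{square}, and d)$\,\Rightarrow\,$a)
is clear.

Assume b). Consider an edge of the orbit polytope, and number the facets
so that it is $F_1\cap\dots\cap F_{n-1}$. Let $\lambda$ and $\lambda'$
be the vectors of the two further facets through its endpoints. Then
$\lambda'=\pm\lambda+\sum_{i<n}c_i\lambda_i$. The linear relations in
$H^*(M)$ give $c_i=\pm\langle v_i\cdot v_1\cdots v_{n-1},[M]\rangle$,
and this is even because $v_i^2$ vanishes mod~2. Thus
$\lambda'\equiv\lambda\pmod2$. The set of $n$ residues at a vertex is
therefore the same for adjacent vertices, and c) follows.

Assume c). The $n$ residues form a basis of $(\Z/2)^n$, and their sum
defines an element of order two in the torus. This sum is not in the
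span of fewer than $n$ of the residues. So the element fixes only the
points over the vertices, and d) holds.
\end{proof}

\begin{coro}\label{bott}
Let $M$ be a quasitoric manifold over a cube, or a toric manifold. Then
$M$ has an admissible involution if and only if it is of exterior type,
and if and only if it is equivalent (in the toric case, isomorphic) to
an even Bott tower.
\end{coro}
\begin{proof}
An even Bott tower satisfies condition c) of Theorem~\ref{qt}, and an
admissible involution forces exterior type by Lemma~\ref{square}. So let
$M$ be of exterior type.

Suppose first that $M$ is quasitoric over a cube, and let
$\Lambda_\star$ be its reduced characteristic
submatrix~\cite[\S3]{MP}. All principal minors of $\Lambda_\star$ are
$\pm1$, and we choose the omniorientation so that the diagonal entries
are~$-1$. By the proof of Theorem~\ref{qt}, opposite facets have the
same residue. This means that the off-diagonal entries are even. In the
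expansion of a principal minor of $-\Lambda_\star$, every permutation
other than the identity involves at least two such entries. The minor is
therefore $1$ modulo~4, and hence equal to~1. By \cite[Th.~3.4]{MP},
$M$ is equivalent to a Bott tower, and this tower is even.

Now let $M$ be toric. The cohomology of $M$ maps onto that of each orbit
closure, so all orbit closures are of exterior type. A toric surface
with even intersection form is not $\PP^2$ and has no $(-1)$-curves, so
its fan has four rays. By induction on the dimension and
\cite[Lemma~4.7]{MP}, the fan of $M$ is combinatorially the fan over a
crosspolytope. Then $M$ is a Bott tower by \cite[Cor.~3.5]{MP}, and it
is even by the first part.
\end{proof}

\begin{rema}
An involution does not make the tower trivial. The even Bott tower
$\PP(\OO\oplus\OO(2,2))$ over $\PP^1\times\PP^1$ has Pontryagin class
$8x_1x_2\ne0$.
\end{rema}

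We pass to projective manifolds. In case b) below we use the binary code
which an involution defines on its fixed points. For such codes see
Puppe~\cite{Pu}, and for their use on algebraic surfaces see Dolgachev,
Mendes Lopes and Pardini~\cite{DMP}.

\begin{theo}\label{proj}
Let $\tau$ be an admissible involution of a projective manifold $X$ of
dimension~$n$. Assume that one of the following holds:
\begin{itemize}
\item[a)] $H^*(X;\Z/2)$ is generated in degree two;
\item[b)] $\tau$ is holomorphic, $H^{\mathrm{odd}}(X;\Z/2)=0$, and
$h^{p,q}(X)=0$ for $p\ne q$.
\end{itemize}
Then $X$ is of exterior type, so the conclusions of Theorem~\ref{tower}
hold for~$X$.
\end{theo}
\begin{proof}
Case a) is immediate from Lemma~\ref{square}. In case b) we have to
prove that the mod~2 cohomology is generated in degree two. The
differential of $\tau$ at a fixed point is~$-1$. For an equivariant
holomorphic bundle $W$, the holomorphic Lefschetz formula~\cite{AB}
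therefore reads
\begin{equation}\label{lef}
 \sum_q(-1)^q\tr\bigl(\tau\,|\,H^q(X,W)\bigr)
 =2^{-n}\sum_{v\in V}\tr(\tau\,|\,W_v).
\end{equation}
Taking $W=\OO_X$ we get $|V|=2^n$. Taking $W=\Omega_X^1$ we then get
$b_2(X)=n$.

We have $\Pic X=H^2(X)$, and the torsion of this group has odd order. So
there are $\tau$-invariant line bundles $L_1,\dots,L_n$ whose Chern
classes reduce to a basis $y_1,\dots,y_n$ of $H^2(X;\Z/2)$. Lift $\tau$
to an involution of each~$L_i$, and write its action on the fibre over
$v\in V$ as $(-1)^{\varepsilon_i(v)}$ with $\varepsilon_i(v)\in\Z/2$.
The mod~2 equivariant Chern class $\tilde y_i$ of $L_i$ restricts to
$\varepsilon_i(v)t^2$ at~$v$.

Let $I\subset\{1,\dots,n\}$ be non-empty, and put
$\varepsilon_I=\sum_{i\in I}\varepsilon_i$. If $\varepsilon_I$ were
constant, then $\sum_{i\in I}\tilde y_i$ would be $0$ or $t^2$ by
Lemma~\ref{square}, contrary to $\sum_{i\in I}y_i\ne0$. Hence the sum
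$\sum_v(-1)^{\varepsilon_I(v)}$ has absolute value less than~$2^n$. By
\eqref{lef} for $W=\bigotimes_{i\in I}L_i$ it is divisible by $2^n$, so
it is zero. Fourier inversion now shows that
$(\varepsilon_1,\dots,\varepsilon_n)\colon V\to(\Z/2)^n$ is a bijection.

It follows that $\tilde y_1\cdots\tilde y_n$ restricts to $t^{2n}$ at one
fixed point and to zero at all the others. The equivariant class of that
point has the same restrictions, so the two classes are equal. Thus
$y_1\cdots y_n\ne0$. Since $y_i^2=0$, the $2^n$ square-free monomials in
the $y_i$ are linearly independent. They form a basis of $H^*(X;\Z/2)$,
whose dimension is $|V|=2^n$.
\end{proof}

\begin{coro}\label{aut}
Let $X$ be a projective manifold of dimension~$n$. Suppose that
$\Aut^0(X)$ contains an involution $\tau$ with finite non-empty fixed
point set. Then $X$ is a $\PP^1$-tower of exterior type, and
$X\cong(\PP^1)^n$ if $X$ is Fano. This applies in particular when $\C^*$
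acts on $X$ with finitely many fixed points and with odd tangent weights
at all of them.
\end{coro}
\begin{proof}
By Rosenlicht's decomposition, $\Aut^0(X)$ is generated by a linear
group and a connected central anti-affine group~$A$,
see~\cite{Br}. The group $A$ preserves the finite set $V$ and so fixes
it pointwise. A connected group acting faithfully with a fixed point is
affine, so $A$ is trivial. Thus $\Aut^0(X)$ is linear, and $\tau$ lies
in a maximal torus. This torus has finitely many fixed points, so $X$ is
paved by affine spaces~\cite{BB}. In particular $X$ is rational and
satisfies the assumptions of Theorem~\ref{proj}\,b).

For the last statement take $\tau=-1\in\C^*$. Each component of $X^\tau$
contains a fixed point of $\C^*$, and $\tau$ has differential $-1$
there. So each component is a point.
\end{proof}

\begin{exam}
It is not enough for $\tau$ to act trivially on~$H^2$. A general
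intersection of two diagonal quadrics in $\PP^5$ is a Fano threefold
with $b_2=1$, and $\operatorname{diag}(1,1,1,-1,-1,-1)$ acts on it with
eight fixed points.
\end{exam}

\section{Topological classification and cohomology}
The main step in this section concerns \emph{toric vector bundles}, that
is, algebraic vector bundles on a toric manifold to which the torus
action has been lifted. We recall Klyachko's description~\cite{Kl} in
rank two.

Let $W\cong\C^2$ be the fibre at a point of the open orbit. The bundle
$E$ is given by one filtration of $W$ for each ray $\rho$ of the fan.
Either this filtration jumps from $W$ to $0$ at once, or a line
$\ell_\rho\subset W$ occupies $k_\rho>0$ of its steps. In the second
case we say that $\rho$ \emph{carries} the line~$\ell_\rho$. The only
condition is that the rays of a cone carry at most two distinct lines.
Choose a basis of $W$ containing a vector on each of these lines.
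Multiplying the basis vectors by characters, determined by the positions
of the jumps, gives a frame of $E$ over the chart of the cone. This has
two consequences.
\begin{itemize}
\item[(K1)] If every cone carries at most one line other than a given
line $\ell$, then $\ell$ extends to a line subbundle of~$E$.
\item[(K2)] Put $D_\ell=\sum_{\ell_\rho=\ell}k_\rho[D_\rho]$, where
$D_\rho$ is the divisor of~$\rho$. Then
\[
 c_1(E)^2-4c_2(E)=\sum_\ell D_\ell^2
 -2\sum_{\{\ell,\ell'\}}D_\ell D_{\ell'},
\]
where the last sum is over unordered pairs of distinct lines.
\end{itemize}
To check (K2), restrict it to a fixed point in equivariant cohomology.
If $\ell,\ell'$ are the lines of the chosen basis there, then the two
weights of $E$ differ by the restriction of $\pm(D_\ell-D_{\ell'})$.

\begin{prop}\label{toric}
Let $Y$ be a Bott tower with $H^*(Y)\cong R_m$, and let $E$ be a toric
vector bundle of rank two on $Y$ with $c_1(E)=c_2(E)=0$. Then $E$ is
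trivial as a smooth bundle.
\end{prop}
\begin{proof}
By \cite[Th.~5.1]{MP}, $Y$ is diffeomorphic to $(S^2)^m$. So by
Lemma~\ref{triv} we are done whenever $E$ has a line subbundle.

The fan of $Y$ has rays $\rho_k^\pm$, $1\le k\le m$, and a set of rays
spans a cone if and only if it contains no pair $\rho_k^+,\rho_k^-$.
Applying Lemma~\ref{ring} down the tower, we can write the $k$th stage
as $\PP(N_k\oplus N_k^{-1})$, where $a_k=c_1(N_k)$ has zero square. Thus
$a_k$ is a multiple of one of $x_1,\dots,x_{k-1}$, and the divisors
$D_k^\pm$ of $\rho_k^\pm$ have classes $x_k\pm a_k$. Interchanging the
two rays changes the sign of~$a_k$.

\emph{Step 1: reduction to four rays.} If at most two lines occur, then
(K1) applies. Otherwise take three rays carrying distinct lines. They
do not span a cone, so we may assume that they are
$\rho_i^+,\rho_i^-,\rho_j^+$. Let $\ell$ be the line of~$\rho_j^+$.
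Consider a ray $\rho$ outside the $i$th and $j$th pairs which carries a
line. The two cones spanned by $\rho_i^\pm,\rho_j^+,\rho$ show that this
line is~$\ell$. If $\rho_j^-$ carries no line other than $\ell$, then
(K1) applies to~$\ell$. If it does carry another line, then one of the
two cones spanned by $\rho_i^\pm,\rho_j^-,\rho$ would carry three lines,
so no such $\rho$ exists.

We are left with the case in which only $\rho_i^\pm$ and $\rho_j^\pm$
carry lines, with $\ell_i^+\ne\ell_i^-$ and $\ell_j^+\ne\ell_j^-$, and
at least three of these lines are distinct. This situation is symmetric
in $i$ and $j$, so we assume $i<j$.

\emph{Step 2: four distinct lines.} Move $\ell_i^-$ to $\ell_i^+$ and
$\ell_j^-$ to $\ell_j^+$ along paths on which the lines of the $i$th
pair stay different from those of the $j$th pair. Every maximal cone
contains one ray of each pair. The frames described above, and hence
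the transition functions, therefore vary continuously. So $E$ is
topologically isomorphic to a toric bundle with only two lines, and (K1)
applies.

\emph{Step 3: three distinct lines.} We may assume that
$\ell_i^+=\ell_j^+$. Let $p_\pm>0$ and $q_\pm>0$ be the numbers $k_\rho$
for $\rho_i^\pm$ and $\rho_j^\pm$. Put
\[
 p=p_++p_-,\quad p'=p_+-p_-,\quad q=q_++q_-,\quad q'=q_+-q_-,\quad
 \gamma=2p_+q_+ .
\]
Then $|p'|<p$, $|q'|<q$ and
\begin{equation}\label{gam}
 2\gamma=(p+p')(q+q')>0.
\end{equation}
Write $x,y,a,b$ for $x_i,x_j,a_i,a_j$. After division by 2, formula (K2)
becomes
\[
 pp'\,xa+qq'\,yb-(px+p'a)(qy+q'b)+\gamma(x+a)(y+b)=0 .
\]
The classes $x,a,b$ do not involve~$y$. Separating the terms with and
without $y$, we obtain
\begin{gather}
 qq'\,b+(\gamma-pq)\,x+(\gamma-p'q)\,a=0,\label{e1}\\
 pp'\,xa+(\gamma-pq')\,xb+(\gamma-p'q')\,ab=0.\label{e2}
\end{gather}
We claim that $a=0$ and $b\in\Z x$. Each of $a,b$ is a multiple of a
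generator, and $a$ is not a non-zero multiple of~$x$. So there are three
cases to exclude.

Suppose that $b$ is not in the rational span of $x$ and~$a$. Then
\eqref{e1} gives $q'=0$ and $\gamma=pq$. If $a\ne0$, it also gives
$\gamma=p'q$, contrary to $p'\ne p$. If $a=0$, then \eqref{e2} gives
$\gamma=0$, contrary to~\eqref{gam}.

Suppose that $a\ne0$ and $b=\mu x$. Then \eqref{e1} gives $\gamma=p'q$,
so that $p'\ne0$, and $q'\mu=p-p'$. Next, \eqref{e2} gives
$(q-q')\mu=-p$, whence $q\mu=-p'$. Multiplying \eqref{gam} by $\mu$, we
get $-2p'^2=(p+p')(p-2p')$. This says that $p(p-p')=0$, which is false.

Suppose that $a\ne0$ and $b=\mu a$ with $\mu\ne0$. Then \eqref{e1} gives
$\gamma=pq$ and $q'\mu=p'-p$. Next, \eqref{e2} gives $(q-q')\mu=-p'$,
whence $p'\ne0$ and $q\mu=-p$. Multiplying \eqref{gam} by $\mu$, we get
$-2p^2=(p+p')(p'-2p)$. This says that $p'(p'-p)=0$, which is false.

So $a=0$ and $b=\mu x$ with $\mu\in\Z$. The invariant divisors
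$D_i^+-D_i^-$ and $D_j^+-D_j^--2\mu D_i^+$ are then principal, and are
the divisors of two characters. These characters map the generators of
$\rho_i^+,\rho_i^-,\rho_j^\pm$ to $(1,-2\mu)$, $(-1,0)$, $(0,\pm1)$, and
all other rays to zero. We obtain a toric morphism $g$ from $Y$ to a
Hirzebruch surface~$F$. It identifies $H^*(F)$ with the subring
generated by $x$ and~$y$. Our four filtrations define a toric bundle
$E_0$ on $F$, and $E\cong g^*E_0\otimes N$ for a line bundle~$N$. Since
$2c_1(N)=-g^*c_1(E_0)$, the bundle $N$ comes from $F$ as well. So $E$ is
the pullback of a bundle on $F$ with zero Chern classes, and
Lemma~\ref{triv}\,a) completes the proof.
\end{proof}

\begin{theo}\label{rigid}
Let $X$ be a compact K\"ahler manifold with
$H^*(X)\cong H^*((\PP^1)^n)$ as graded rings. If a compact torus of
dimension $n-1$ acts on $X$ effectively and holomorphically, then $X$ is
diffeomorphic to~$(\PP^1)^n$.
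\end{theo}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By
Lemma~\ref{ring}, $X$ is projective and $\Pic X$ is discrete. So
$\Aut^0(X)$ is linear, and the action extends to an effective action of
an algebraic torus $T$ of dimension $n-1\ge1$. The orbits of a
one-parameter subgroup cover $X$ by rational curves, so $K_X$ is not
nef. By Proposition~\ref{ray} and Lemma~\ref{ring} we have $X=\PP(E)$,
where $E$ is a bundle with zero Chern classes on a projective manifold
$Y$ with $H^*(Y)=R_{n-1}$.

The action descends to $Y$ by Blanchard's lemma (see~\cite{Br}), and a
linearisation of $\OO(1)$ lifts it to~$E$. Let $\Gamma\subset T$ be the
kernel of the action on~$Y$. It acts on every fibre of $E$ by the same
pair of characters. Their ratio is injective on $\Gamma$, because the
action on $X$ is effective. Thus $\dim T/\Gamma\ge n-2$, and $Y$ is
diffeomorphic to $(\PP^1)^{n-1}$ by induction. It remains to show that
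$E$ is smoothly trivial.

If $\Gamma$ is non-trivial, then the two characters differ. So $E$ is
the sum of two eigenbundles, and Lemma~\ref{triv}\,b) applies. If
$\Gamma$ is trivial, then $Y$ is a toric manifold and $E$ is a toric
bundle. By Corollary~\ref{bott}, $Y$ is a Bott tower, and
Proposition~\ref{toric} applies.
\end{proof}

\section{A non-trivial tower}
We now show that the torus in Theorem~\ref{rigid} cannot be made
smaller. The example is the projectivisation of a bundle obtained by
Serre's construction from a non-reduced curve, an idea which goes back
to Ferrand~\cite{Fe}.

Consider the Bott tower
\[
 \pi\colon Y=\PP\bigl(\OO(10)\oplus\OO(-10)\bigr)\times_{\PP^1}
 \PP\bigl(\OO(1)\oplus\OO(-1)\bigr)\longrightarrow\PP^1 .
\]
Let $x$ be the class of a fibre of $\pi$, and let $y,z$ be the classes of
the two relative bundles $\OO(1)$. Then
$H^*(Y)=\Z[x,y,z]/(x^2,y^2,z^2)$. We denote line bundles on $Y$ by their
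Chern classes and put
\[
 L=\OO(10x+y+10z),\qquad S=\OO(-x-y-z).
\]
Note that $S^2=K_Y$. The invariant divisors transverse to the fibres have
classes $y\pm10x$ and $z\pm x$. The two with the plus sign meet in a
section $C$ of $\pi$, and
\begin{equation}\label{class}
 [C]=yz+xy+10xz,\qquad c_1(L)^2=20[C].
\end{equation}
The complement $U$ of the two with the minus sign is the total space of
$\OO(20)\oplus\OO(2)$ over $\PP^1$, with zero section~$C$. Writing
$\OO(d)$ also for the pullback to $U$, we have $L|_U=\OO(30)$ and
$S|_U=\OO(-12)$.

Let $s_0,s_1$ be the coordinates on $\PP^1$, and let $u,w$ be the
tautological sections of $\OO(20)$ and $\OO(2)$ on~$U$. Fix a primitive
fifth root of unity $\zeta$, and set
\[
 \varphi=s_0^{15}u,\qquad \psi=s_1^{33}w,\qquad
 h=(\varphi-\psi)(\varphi-\zeta\psi)\in H^0(U,\OO(70)).
\]
Let $\Sigma\subset U$ be the surface $h=0$. Since $h$ divides
$\varphi^{10}-\psi^{10}$, the expressions $u^{10}/s_1^{330}$ and
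$w^{10}/s_0^{150}$ glue to a section $g$ of $\OO(-130)$ on~$\Sigma$. Let
$Z\subset\Sigma$ be its zero scheme.

Over $s_1\ne0$ the ideal of $Z$ is $(h,u^{10})$, and $h$ is a unit times
a monic quadratic polynomial in~$w$. Over $s_0\ne0$ the same holds with
$u$ and $w$ interchanged. So $Z$ is a local complete intersection curve
in $Y$, supported on $C$, and
\begin{equation}\label{det}
 [Z]=20[C],\qquad \det N_{Z/Y}\cong\OO(70-130)|_Z\cong L^{-2}|_Z .
\end{equation}
Let $T$ be the 2-dimensional subtorus of the torus of $Y$ which preserves
the function $\varphi/\psi$. It preserves~$Z$.

\begin{lemm}\label{serre}
There is a $T$-equivariant bundle $E$ of rank two on $Y$ with an exact
sequence
\begin{equation}\label{seq}
 0\to L\to E\to L^{-1}\otimes I_Z\to0 .
\end{equation}
It has $c_1(E)=c_2(E)=0$, and $T$ has exactly $16$ fixed points
on~$\PP(E)$.
\end{lemm}
\begin{proof}
The bundle $L^2$ is ample on the fibres $\PP^1\times\PP^1$ of $\pi$, so
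$H^2(Y,L^2)=0$. Hence the natural map
\[
 \Ext^1(L^{-1}\otimes I_Z,L)\to H^0(Z,\det N_{Z/Y}\otimes L^2)
\]
is onto. An extension is locally free if its image is nowhere zero; this
is Serre's construction, see~\cite[\S1]{Har}. Linearise~$L$. The
trivialisation \eqref{det} is built from the eigensections $h$ and $g$,
so it is a $T$-eigenvector, and it lifts to an eigenvector in $\Ext^1$.
After we twist the action on the subsheaf $L$ by a character, this class
becomes invariant and defines an equivariant extension~\eqref{seq}. We
have $\det E=\OO_Y$, and $c_2(E)=[Z]-c_1(L)^2=0$ by \eqref{class}
and~\eqref{det}.

The character of $\varphi/\psi$ involves both $u$ and $w$, whereas each
tangent weight of the toric variety $Y$ involves at most one of them. So
$T$ has only the eight toric fixed points on~$Y$. We must show that the
two weights of $E$ differ at each of them. It suffices to use the
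subgroup $\C^*\subset T$ which scales $u$ and $w$ with weight one and
acts trivially on~$\PP^1$. It fixes four sections of $\pi$ pointwise,
one of which is~$C$.

At a point of $C$, the fibre of $E^*\otimes L$ is the fibre of $I_Z$,
whose generators have weights $2$ and~$10$. So the weights of $E$ differ
by~8. Away from $C$ they differ by the weight of $L^2$, linearised so
that $L^2|_Z\cong\det N_{Z/Y}^*$. This weight is $2+10=12$ on~$C$. Since
$L^2$ has bidegree $(2,20)$ on the fibres of $\pi$, its weights on the
other three sections are $14$, $32$ and~$34$. None of these numbers is
zero.
\end{proof}

We use the following theorem of Atiyah and Rees~\cite[\S4]{AR}. Let $E$
be a holomorphic bundle of rank two with trivial determinant on a compact
complex threefold, and let $S$ be a square root of the canonical bundle.
Then the parity of
\[
 \beta(E)=\dim H^0(E\otimes S)+\dim H^2(E\otimes S)
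\]
depends only on the underlying topological $SU(2)$-bundle. For the
trivial bundle $\beta$ is clearly even.

\begin{lemm}\label{beta}
The bundle of Lemma~\ref{serre} has $\beta(E)=425$. In particular, it is
topologically non-trivial.
\end{lemm}
\begin{proof}
The direct image of $L\otimes S=\OO(9x+9z)$ under $\pi$ is
$\OO\oplus\OO(2)\oplus\dots\oplus\OO(18)$, and the higher direct images
vanish. So $L\otimes S$ has a 100-dimensional space of sections and no
higher cohomology. By Serre duality, $L^{-1}\otimes S$ has cohomology
only in degree~3. Now \eqref{seq} gives $\dim H^0(E\otimes S)=100$ and
\[
 H^2(E\otimes S)\cong H^2(L^{-1}\otimes S\otimes I_Z)\cong
 H^1(Z,\OO(-42)).
\]

The degree in $u$ and $w$ gives a decomposition
$\pi_*\OO_Z=A_0\oplus\dots\oplus A_{10}$ with $A_0=\OO$. Let $B_d$ be the
part of degree $d\ge1$ in $\pi_*\OO_\Sigma$. Then $A_d=B_d$ for
$1\le d\le9$, and $A_{10}$ is the quotient of $B_{10}$ by the line
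subbundle generated by~$g$.

The two components of $\Sigma$ are copies of the total space of
$\OO(-13)$. In terms of the fibre coordinate $r$, they are parametrised
by $(u,w)=(s_1^{33}r,s_0^{15}r)$ and
$(u,w)=(\zeta s_1^{33}r,s_0^{15}r)$. Restriction to them embeds $B_d$ in
$\OO(13d)\otimes\C^2$, with
\[
 u^iw^{d-i}\longmapsto s_1^{33i}s_0^{15(d-i)}\,(1,\zeta^i).
\]
Over $s_1\ne0$ the sheaf $B_d$ has the basis $u^d,u^{d-1}w$. Its image
there consists of the pairs which are proportional to $(1,\zeta^d)$
modulo~$s_0^{15}$. In the same way, over $s_0\ne0$ the image consists of
the pairs proportional to $(1,1)$ modulo~$s_1^{33}$. Therefore
\[
 B_d\cong\begin{cases}
 \OO(13d-15)\oplus\OO(13d-33)&\text{if }\zeta^d\ne1,\\
 \OO(13d)\oplus\OO(13d-48)&\text{if }\zeta^d=1.
 \end{cases}
\]
For $d=10$ the first summand is generated by $g$, so $A_{10}=\OO(82)$.

A summand $\OO(k)$ of $\pi_*\OO_Z$ contributes $\max(0,41-k)$ to the
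dimension of $H^1(Z,\OO(-42))$. Only the terms with $d\le5$ contribute:
\[
\begin{array}{c|cccccc}
 d&0&1&2&3&4&5\\ \hline
 \text{degrees in }A_d&0&-2,\,-20&11,\,-7&24,\,6&37,\,19&65,\,17\\
 \text{contribution}&41&104&78&52&26&24
\end{array}
\]
The contributions add up to $325$, so $\beta(E)=100+325$.
\end{proof}

\begin{theo}\label{exotic}
For every $n\ge4$ there is a $\PP^1$-tower $X$ of dimension $n$ with the
following properties:
\begin{itemize}
\item[a)] $X$ has the integral cohomology ring and the Chern classes
of~$(\PP^1)^n$;
\item[b)] $(\C^*)^{n-2}$ acts effectively on $X$ with $2^n$ fixed points;
\item[c)] $X$ is not homotopy equivalent to~$(\PP^1)^n$.
\end{itemize}
\end{theo}
\begin{proof}
Let $Y'=Y\times(\PP^1)^{n-4}$, let $E'$ be the pullback of $E$ to $Y'$,
and let $f\colon X=\PP(E')\to Y'$ be the projection. At every stage of
this tower we projectivise a bundle with zero Chern classes. So
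$H^*(X)=R_n$ and $c(X)=\prod(1+2x_i)$. Part b) follows from
Lemma~\ref{serre}.

Suppose that there is a homotopy equivalence $(S^2)^n\to X$. The class
$\xi=c_1(\OO(1))$ is primitive and has zero square, so it pulls back to a
generator of one factor. Let $j\colon(S^2)^{n-1}\to X$ be the restriction
of the equivalence to the product of the other factors. Then $j^*$ is
onto, with kernel~$(\xi)$. Hence $fj$ induces an isomorphism in
cohomology, and it is a homotopy equivalence because both spaces are
simply connected. The bundle $(fj)^*E'$ has the line subbundle
$j^*\OO(-1)$, so it is trivial by Lemma~\ref{triv}. Then $E'$ and $E$ are
topologically trivial, contrary to Lemma~\ref{beta}.
\end{proof}

\begin{coro}\label{low}
Let $X$ be a rationally connected projective manifold with
$H^*(X)\cong H^*((\PP^1)^n)$ as graded rings. If $n\le3$, then $X$ is
diffeomorphic to $(\PP^1)^n$. For $n=4$ exactly two diffeomorphism types
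occur, and they are not homotopy equivalent.
\end{coro}
\begin{proof}
By Theorem~\ref{tower} and Lemma~\ref{ring}, $X$ is a $\PP^1$-tower built
from bundles with zero Chern classes. By Lemma~\ref{triv}, the first
three bundles are smoothly trivial and there are at most two
possibilities for the fourth. Both occur by Theorem~\ref{exotic}.
\end{proof}

For an arbitrary semifree circle action with isolated fixed points,
Corollary~\ref{bott} gives an even Bott tower, but we have not shown that
this tower is trivial. We also do not know whether the assumptions on the
cohomology in Theorem~\ref{proj}\,b) are needed.

\begin{prob}
Suppose that a Bott tower admits a continuous semifree circle action with
finitely many fixed points. Is it diffeomorphic to a product of
$2$-spheres?
\end{prob}

\begin{prob}
Is every rationally connected projective manifold with a holomorphic
admissible involution a $\PP^1$-tower?
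\end{prob}

\end{document}
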